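# Bound light and linear instability of spacelike Maxwell–Chern–Simons theory in a Schwarzschild background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Maxwell–Chern–Simons electrodynamics with a closed, unit spacelike background vector outside a Schwarzschild black hole. If this vector is stationary and regular on the future horizon, its time component cannot vanish. For every such vector with spherical symmetry, both polarization modes are shown to have stable circular light rays, and those of one mode carry negative energy. We then drop the geometrical-optics approximation and prove that the exact field equations are unstable. For all positive values of the black-hole mass and the Chern–Simons mass, every sufficiently high multipole has infinitely many exponentially growing modes of finite energy, with a hydrogen-like spectrum.

## 1. Introduction

Maxwell–Chern–Simons (MCS) theory [1] supplements electrodynamics by a Lorentz-violating term built from a mass $m$ and a background vector $\zeta$. In Minkowski spacetime, a constant timelike $\zeta$ gives runaway modes [1], whereas a constant spacelike $\zeta$ gives a stable and causal theory [2].

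Kant and Klinkhamer [3] placed the spacelike theory in a Schwarzschild background and reported stable bounded orbits of light. Their Erratum withdrew the underlying geodesic equation. It retained closed orbits for one polarization and one special $\zeta$, and described these orbits as unstable. Later work has supplied Lagrangians for MCS rays [4], solutions of the Newman–Penrose equations in a Schwarzschild background [5], and photon quasinormal modes in an axion background [6]. Instabilities are known for oscillating axion fields [7] and for a Lorentz-violating two-form field [8]. To our knowledge, neither stable orbits nor growing modes have been established for spacelike MCS theory outside a black hole.

Here we establish both. The stable orbits of one polarization have negative energy. The corresponding bound waves radiate positive energy to infinity and therefore grow. The general mechanism is familiar from ergoregion instabilities and black-hole lasers [9], and growing modes have been constructed rigorously for a massive scalar field around a *rotating* black hole [10]. In the present problem, the bound waves can also lose their negative energy through the horizon, which damps them. The main task is to prove that the radiation dominates.

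Section 2 specifies the model and determines the allowed background vectors. Section 3 collects the required facts about the dispersion relation. Section 4 treats the bounded orbits and then states and proves the instability theorem, with two estimates deferred to Appendices A and B. Section 5 discusses the scope of the results.

## 2. Model

For $F=dA$ and a suitable orientation, the MCS field equation is

$$d{*F}+m\,\zeta\wedge F=0 .\tag{2.1}$$

As in Ref. [3], the metric is a fixed background of signature $-2$, and

$$d\zeta=0,\qquad \zeta_\nu\zeta^\nu=-1 .\tag{2.2}$$

We take $\hbar=c=1$ and measure lengths in units of $1/m$. With $\mu\equiv GMm>0$, the line element becomes

$$ds^2=f\,(dt^2-dx^2)-r^2d\Omega^2,\qquad f=1-2\mu/r,\qquad dx=dr/f .\tag{2.3}$$

Call $\zeta$ *admissible* if it obeys (2.2), is invariant under $\partial_t$, and is smooth up to and including the future horizon. By Cartan's formula, $a\equiv\zeta(\partial_t)$ is then constant.

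This constant cannot vanish. If it did, $\zeta$ would be orthogonal to the null generators of the horizon, and its norm would equal that of its pull-back to a spherical cross section. The pull-back is closed, hence exact, and vanishes at the maximum of its potential. This contradicts (2.2).

A spherically symmetric admissible vector thus has the form

$$\zeta=a\,dt+\beta\,dx=a\,d(t+x)+\frac{dr}{\beta+a},\qquad \beta=\sqrt{a^2+f},\qquad a>0 .\tag{2.4}$$

The opposite relative sign of $a$ and $\beta$ is singular on the future horizon. The overall sign of $\zeta$ in (2.1) can be reversed by a spatial reflection. We will use the constants

$$b\equiv\sqrt{1+a^2},\qquad \sigma\equiv\sqrt{b(b-1)},\qquad 0<\sigma<a .\tag{2.5}$$

## 3. Geometrical optics

With $|\zeta|^2\equiv-\zeta_\nu\zeta^\nu$, the polarization modes $\oplus$ and $\ominus$ obey [1,3]

$$k_\nu k^\nu=\tfrac12|\zeta|^2\pm\sqrt{\tfrac14|\zeta|^4+(\zeta^\nu k_\nu)^2}\;.\tag{3.1}$$

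Light rays follow from Hamilton's equations, with the Killing frequency $\omega$ as Hamiltonian. No geodesic equation is assumed.

Take the vector (2.4), a radial phase $-\omega t+\int k\,dx$, and total angular momentum $L$. Then (3.1) is equivalent to $\det P=0$, where

$$P=\begin{pmatrix}k^2-\omega^2+V&\beta k+a\omega\\ \beta k+a\omega&k^2-\omega^2+V+f\end{pmatrix},\qquad V=\frac{fL^2}{r^2}.\tag{3.2}$$

The two modes correspond to zeros of the eigenvalues

$$\lambda_\pm=k^2-\omega^2+V+\tfrac12f\pm\sqrt{\tfrac14f^2+(\beta k+a\omega)^2}\;.\tag{3.3}$$

Using $\beta^2-a^2=f$, one finds

$$\det P=\Big[\big(k+\tfrac a2\big)^2+\tfrac f4-\big(\omega-\tfrac\beta2\big)^2\Big]\Big[\big(k-\tfrac a2\big)^2+\tfrac f4-\big(\omega+\tfrac\beta2\big)^2\Big]+V\,(2k^2-2\omega^2+f)+V^2 .\tag{3.4}$$

At $r=\infty$, the first bracket has the double root $k_c=-a/2$ at two threshold frequencies $\omega_\pm$. At these points the second bracket equals $-(1\pm b)$, and $\operatorname{tr}P=\mp b$. Hence $\omega_+$ belongs to the $\oplus$-mode and $\omega_-$ to the $\ominus$-mode. Near either threshold, $\omega$ is analytic in $k-k_c$, $1/r$, and $L^2/r^2$, with

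$$\pm(\omega-\omega_\pm)=(k-k_c)^2-\frac{2Z_\pm}{r}+\frac{\gamma_\pm^2L^2}{r^2}+\dots,\tag{3.5}$$

$$\omega_\pm=\frac{b\pm1}{2},\qquad Z_\pm=\frac{\mu\,(b\pm1)}{4b},\qquad \gamma_\pm^2=\frac{b}{b\pm1}.\tag{3.6}$$

The omitted terms have weight at least three, if $k-k_c$ has weight one and the other two variables have weight two.

The energy density of a wave is a positive multiple of $-\omega\,\partial_\omega\lambda_\pm$. At threshold this equals $\pm\omega_\pm(b\pm1)/b$. The $\ominus$-waves described by (3.5) therefore have negative energy.

Let $\lambda^0_\pm(k)$ denote (3.3) at $r=\infty$ and $\omega=\omega_-$. The roots of (3.4) are then

$$k_c=-\tfrac a2\ \ \text{(double)}\quad<\quad k_{\rm in}=\tfrac a2-\sigma\quad<\quad k_{\rm out}=\tfrac a2+\sigma .\tag{3.7}$$

At these roots, $\operatorname{tr}P$ takes the positive values $b$ and $(a\mp\sigma)^2+1$. So all of them are zeros of $\lambda^0_-$, and

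$$\lambda^0_+>0,\qquad (\lambda^0_-)''(k_c)>0,\qquad (\lambda^0_-)'(k_{\rm out})>0 .\tag{3.8}$$

## 4. Schwarzschild background

### 4.1 Bounded orbits

*For every vector (2.4) and every sufficiently large $L$, both polarization modes have a stable circular orbit.*

To see this, put $k=k_c+p/L$ and $r=L^2s$. As $L\to\infty$, Eq. (3.5) gives

$$\pm L^2(\omega-\omega_\pm)\;\to\; p^2-\frac{2Z_\pm}{s}+\frac{\gamma_\pm^2}{s^2},$$

locally uniformly and with all derivatives. The limit has a nondegenerate minimum. The exact ray Hamiltonian thus has a minimum for the $\oplus$-mode and a maximum for the $\ominus$-mode, at

$$r_\pm=\frac{4b^2L^2}{\mu\,(b\pm1)^2}\,\big[1+o(1)\big].\tag{4.1}$$

Both $\omega$ and $L$ are conserved. A strict extremum therefore implies Lyapunov stability of the radial motion, also under small changes of $L$.

The same argument settles the example in the Erratum of Ref. [3], namely $\zeta=(\pi/2-\theta)\,dr-r\,d\theta$. This vector has $|\zeta|^2=1+f(\pi/2-\theta)^2$, so that (3.1) gives $k_\nu k^\nu\ge1$ for the $\oplus$-mode. Hence

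$$\omega^2\;\ge\;f\left(1+fk_r^2+\frac{k_\theta^2}{r^2}+\frac{k_\phi^2}{r^2\sin^2\theta}\right),$$

with equality for $\theta=\pi/2$ and $k_r=k_\theta=0$. The right-hand side is the squared Hamiltonian of a particle of unit mass. At fixed $k_\phi$, it has a strict local minimum at each equatorial circular orbit with $r>6\mu$. The same is then true of $\omega$. Contrary to the statement in the Erratum, these orbits are stable, including against perturbations out of the equatorial plane.

### 4.2 Wave equations and main result

From here on, we work with the exact field equation. Let $Y$ be a spherical harmonic of degree $\ell\ge1$, and set

$$\Lambda=\sqrt{\ell(\ell+1)},\qquad V=f\Lambda^2/r^2 .$$

Write $\hat *$ and $\epsilon_S$ for the Hodge operator and area form of the unit sphere, and put $\star dt=dx$, $\star dx=dt$. Up to a gauge transformation, the general potential in this multipole is

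$$A=Y\star\Pi+\Psi\,\hat *dY,$$

where $\Pi$ is a one-form and $\Psi$ a function on the $(t,x)$ plane. Define $\Phi$ by $d{\star\Pi}=-V\Phi\,dt\wedge dx$. Then

$$F=-V\Phi Y\,dt\wedge dx-\star\Pi\wedge dY+d\Psi\wedge\hat *dY-\Lambda^2\Psi Y\epsilon_S ,$$

$$*F=\Lambda^2\Phi Y\epsilon_S-\Pi\wedge\hat *dY-\star d\Psi\wedge dY-V\Psi Y\,dt\wedge dx .$$

Equation (2.1), together with the definition of $\Phi$, is therefore equivalent to

$$\Pi=d\Phi-\Psi\zeta,\qquad \partial_t\Pi_t-\partial_x\Pi_x+V\Phi=0,\qquad(\partial_t^2-\partial_x^2+V)\Psi+a\Pi_t-\beta\Pi_x=0 .\tag{4.2}$$

The conserved energy is

$$E=\tfrac12\int dx\,\Big(|\partial_t\Phi|^2+|\partial_t\Psi|^2+|\Pi_x|^2+|\partial_x\Psi|^2+V|\Phi|^2+(V-a^2)|\Psi|^2\Big).$$

For $a=0$ it is positive, which excludes growing modes of finite energy. But $a=0$ is precisely the value forbidden by regularity on the horizon. For all other values, we have the following result.

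**Theorem.** *Let $\mu>0$ and $a>0$ be arbitrary. There is an $\ell_0(\mu,a)$ such that, for each $\ell\ge\ell_0$ and all sufficiently large integers $n$, Eq. (2.1) with the vector (2.4) has a solution $F\ne0$ of multipole order $\ell$ and time dependence $e^{-i\omega_{n\ell}t}$. This solution is smooth on the future horizon and decays exponentially as $r\to\infty$. With $m$ reinstated, its frequency satisfies, for $n\to\infty$,*

$$\frac{\omega_{n\ell}}{m}=\frac{b-1}{2}+\left(\frac{GMm\,(b-1)}{4b}\right)^{2}\frac{1}{(n+z_\ell)^2}+o(n^{-3}),\qquad \operatorname{Im}z_\ell<0 .\tag{4.3}$$

*In particular, $\operatorname{Im}\omega_{n\ell}>0$.*

The proof takes up the rest of this section. For time dependence $e^{-i\omega t}$, put $X=(\Phi,\;i\Psi,\;-i\Pi_x,\;\partial_x\Psi)^T$. Then (4.2) becomes

$$\frac{dX}{dr}=\frac if\,KX,\qquad K=\begin{pmatrix}0&-\beta&1&0\\0&0&0&1\\ \omega^2-V&-a\omega&0&0\\-a\omega&\omega^2+a^2-V&-\beta&0\end{pmatrix}.\tag{4.4}$$

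The coefficients are holomorphic for $|r|>2\mu$, and $\det(k-K)=\det P(k)$. The eigenvectors of $K$ have the form

$$e=(u_1,\;u_2,\;ku_1+\beta u_2,\;ku_2)^T\tag{4.5}$$

with $P(k)u=0$. For $f\neq0$, the vector $u=(1,-1)^T$ is never a null vector of $P$. Hence the linear form $\chi(X)=X_1+X_2$ is nonzero on every eigenvector. On any two-dimensional invariant subspace of $K$, we may thus use $\chi(X)$ and $\chi(KX)$ as coordinates.

Let $J=\begin{pmatrix}0&\mathbb 1\\ \mathbb 1&0\end{pmatrix}$. Since $JK$ is symmetric, the quantity

$$\mathcal J[X]=X^\dagger JX$$

is independent of $r$ for real $r$ and $\omega$. For $\omega>0$, it is a positive multiple of the outward energy flux.

At $r=\infty$ and $\omega=\omega_-$, let $u(k)$ be the real unit eigenvector of $P(k)$ with eigenvalue $\lambda_-^0(k)$, and define $e(k)$ by (4.5) for all real $k$. Then

$$(K-k)\,e(k)=-\lambda^0_-(k)\,(0,0,u_1,u_2)^T,\qquad \mathcal J[e(k)]=u^TP'(k)\,u=(\lambda^0_-)'(k).\tag{4.6}$$

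Below, $\omega$ lies in a small complex neighborhood of $\omega_-$. Constants may depend on $\mu$ and $a$, but not on $\ell$ unless $\ell$ has been fixed. The notation $U\lesssim W$ means $U\le e^{C\Lambda}W$.

### 4.3 Solutions at large radius

We first separate the different waves at large $r$ exactly, by the standard Riccati method [11]. Write

$$K/f=K_\infty+N(r),\qquad N=O(\varepsilon),\qquad \varepsilon\equiv\frac1{|r|}+\frac{\Lambda^2}{|r|^2}.$$

Split $K_\infty$ into a block $K_c$, with the two eigenvalues near $k_c$, and a block $K_p$, with those near $k_{\rm in}$ and $k_{\rm out}$. The graph of a matrix $\Xi(r)$ over the first block is invariant under (4.4) if

$$-i\,\Xi'=K_p\Xi-\Xi K_c+\mathcal G,\qquad \mathcal G=N_{pc}+N_{pp}\Xi-\Xi N_{cc}-\Xi N_{cp}\Xi .$$

On the half-plane $\operatorname{Re}r-\operatorname{Im}r>R$, this equation follows from

$$\Xi(r)=-\int_0^\infty e^{-sK_p}\,\mathcal G(r-is)\,e^{sK_c}\,ds .$$

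The kernel decays exponentially by (3.7), and $|r-is|\ge|r|/\sqrt2$. Choose $R$ to be a sufficiently large constant times $\Lambda$. The right-hand side is then a contraction on holomorphic functions with $|\Xi|\le C\varepsilon$. Its fixed point defines a two-dimensional space $\mathcal C$ of solutions, holomorphic in $\omega$.

Apply the same construction to the largest eigenvalue $k_{\rm out}$, in the complex-conjugate half-plane and along $r+is$. This gives a one-dimensional space $\mathcal O$ of outgoing solutions, with three properties.

1. They decay exponentially as $r\to+\infty$ if $\operatorname{Im}\omega>0$, because $dk_{\rm out}/d\omega>0$ by (3.4).
2. At $\omega_-$, they satisfy $\mathcal J[X_o]\ge C^{-1}|X_o(2R)|^2$, by (4.6) and (3.8).
3. At $\omega_-$, one has $\mathcal J[X_c+X_o]=\mathcal J[X_c]+\mathcal J[X_o]$ for $X_c\in\mathcal C$. Indeed, $X_o(\bar r)^\dagger JX_c(r)$ is constant, and it tends to zero as $r\to-i\infty$ because $k_c<k_{\rm out}$.

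Next, we reduce $\mathcal C$ to a scalar equation. On the first block, use the coordinates $\eta_1=\chi(X)$ and $\eta_2=i\chi\big((K_\infty-k_c)X\big)$. Then $\eta'=\mathcal A\eta$, with

$$\mathcal A=ik_c+\begin{pmatrix}0&1\\ \kappa^2&0\end{pmatrix}+O(\varepsilon),\qquad \kappa^2=(\omega-\omega_-)(\omega_+-\omega).$$

Put $\eta_1=\mathcal A_{12}^{1/2}\,g\,y$, where $g=\exp\frac12\int_{2R}^r\operatorname{tr}\mathcal A\,dr$, and eliminate $\eta_2$. The ratio $y''/y$ equals one quarter of the squared difference of the eigenvalues of $\mathcal A$, plus terms containing derivatives of $\mathcal A$. By Cauchy's estimate, these terms are $O(\varepsilon^2)$ for $|r|\ge2R$ and $|\arg r|\le1/10$. The squared difference agrees with that of the corresponding eigenvalues of $iK/f$ up to $O(\varepsilon^2)$. Hence (3.4) gives, in this sector,

$$y''=\left[\kappa^2-\frac{2Z}{r}+\frac{\gamma^2\Lambda^2}{r^2}+O(\varepsilon^2)\right]y .\tag{4.7}$$

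Here $Z$ and $\gamma^2$ are analytic in $\omega$. At $\omega_-$ they equal $Z_->0$ and $\gamma_-^2>1$.

Now set $\omega=\omega_-$ and take $r$ real. The functions $r^{1/4}e^{\pm i\sqrt{8Z_-r}}$ solve $y''=-\big(2Z_-/r+3/(16r^2)\big)y$. Volterra iteration from infinity then gives solutions $y_\pm$ of (4.7) with

$$y_\pm\sim r^{1/4}e^{\pm i\sqrt{8Z_-r}}\quad(r\to\infty),\qquad |y_\pm|\le r^{1/4}\exp\big(C\Lambda^2r^{-1/2}\big),\tag{4.8}$$

where the asymptotic relation may be differentiated.

Since $K$ is real, $\operatorname{Re}\operatorname{tr}\mathcal A=O(\varepsilon^2)$, and this has integral $O(\Lambda)$. So $|g|$ has a limit at infinity, and $1\lesssim|g|\lesssim1$.

With $\hat e=e/\chi(e)$, Eq. (4.6) identifies the basis vectors for $\eta_1$ and $\eta_2$ as $\hat e(k_c)$ and $-i\hat e'(k_c)$. It also gives $\hat e^TJ\hat e=0$ and $2\hat e^TJ\hat e'=(\lambda_-^0)''/\chi(e)^2>0$ at $k_c$. As $r\to\infty$ at fixed $\ell$, the flux is therefore a positive multiple of $|g|^2\operatorname{Im}(\bar yy')$, up to $O(r^{-1/2})$. For $y=A_+y_++A_-y_-$, we conclude that

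$$\mathcal J[X_c]=j_\ell\,\big(|A_+|^2-|A_-|^2\big),\qquad 1\lesssim j_\ell\lesssim1 .\tag{4.9}$$

### 4.4 Solutions regular on the horizon

At $r=2\mu$, the matrix $K$ has the eigenvalue $-\omega$, with two eigenvectors, and the eigenvalues $\omega\pm a$. The differences of Frobenius exponents, $2i\mu(2\omega\pm a)$, are not integers for $\omega$ near $\omega_-$. There is thus a two-dimensional space $\mathcal H$ of solutions for which $e^{i\omega x}X$ is holomorphic at $r=2\mu$. It depends holomorphically on $\omega$.

For these solutions, $\Phi$ and $\Psi$ are smooth functions of $t+x$ and $r$. Since $\zeta$ and $\star$ are smooth on the future horizon, so is $A$.

We now show that, for $\omega=\omega_-$ and large $\ell$, these solutions increase rapidly through the centrifugal barrier. Put

$$u=(X_1,X_2),\qquad v_\pm=u\pm i\,(X_3,X_4)/\sqrt V .$$

Where $|V|\ge1$, Eq. (4.4) gives

$$dv_\pm/dx=\pm\sqrt V\,v_\pm+O(|v_+|+|v_-|).$$

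Consider a path on which $\operatorname{Re}(\sqrt V dx)\ge\frac12|\sqrt V dx|$ and $|V|\ge V_0$, with $V_0$ a large constant. Along it, the cone $|v_-|\le|v_+|$ is invariant, and inside the cone

$$d\log|v_+|\;\ge\;\tfrac14|\sqrt V\,dx|\;\ge\;\tfrac18\Lambda\,d\log|r| .\tag{4.10}$$

To see that $\mathcal H$ enters the cone, use $\Lambda^2(r-2\mu)$ as the independent variable. The Frobenius solutions depend continuously on $\Lambda^{-2}$ down to zero. In the limiting equation, $\beta=a$ and $V\propto e^{x/2\mu}$. The combinations $X_1\pm X_2$ then decouple, and the regular solutions are

$$X_1\pm X_2=\text{const}_\pm\;e^{\mp iax/2}\,I_{\nu_\pm}\big(4\mu\sqrt V\big),\qquad \nu_\pm=-2i\mu\,(2\omega\mp a).$$

Since $I_\nu'/I_\nu\to1$ at large argument, all nonzero solutions of this form lie strictly inside the cone at $V=2V_0$, provided $V_0$ is large. The same then holds for $\mathcal H$ at large $\ell$.

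From this point, follow two paths out to $|r|=2\rho_1\Lambda$, where $\rho_1$ is any sufficiently small constant. The first path is the real axis. The second follows the real axis to $10\mu$, then the spiral $r=10\mu\,e^{(1-i)s}$ for $0\le s\le\pi/2$, and then the negative imaginary axis. Both satisfy the conditions above, since $\sqrt V dx=\Lambda\,dr/(r\sqrt f)$.

For $|r|\ge\rho_1\Lambda$, the matrix $K/f$ is bounded. Along any path of length $O(\Lambda)$ in this region, the norm of a solution changes at most by a factor $e^{C\Lambda}$.

Evaluating the conserved flux at the start of the first path, we obtain from (4.10)

$$|\mathcal J[X]|\lesssim\Lambda^{-\Lambda/4}\,|X(2R)|^2,\qquad X\in\mathcal H .\tag{4.11}$$

The second path gives

$$|X(-i\Lambda\rho_1)|\le C\,2^{-\Lambda/8}\,|X(-2i\Lambda\rho_1)|,\qquad X\in\mathcal H .\tag{4.12}$$

### 4.5 Flux balance

By counting dimensions, there is a nonzero solution

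$$X=X_c+X_o\in\mathcal H,\qquad X_c\in\mathcal C,\quad X_o\in\mathcal O .\tag{4.13}$$

Appendix A proves that its outgoing part is at worst exponentially small. Precisely, for $\omega=\omega_-$ and large $\ell$, every solution (4.13) satisfies

$$|X(2R)|\lesssim|X_o(2R)| .\tag{4.14}$$

In particular, $\mathcal H\cap\mathcal C=0$. Hence $\mathcal H$ is not contained in $\mathcal C\oplus\mathcal O$, and the two spaces intersect transversally in a line. The solution (4.13) can therefore be chosen holomorphic in $\omega$ near $\omega_-$.

By (4.11), (4.14), and property 2 of $\mathcal O$, the horizon flux is negligible compared with the outgoing flux:

$$|\mathcal J[X]|\lesssim\Lambda^{-\Lambda/4}\,\mathcal J[X_o].$$

Property 3 then gives, for large $\ell$,

$$\mathcal J[X_c]\le-\tfrac12\mathcal J[X_o]<0,\qquad |X_c(2R)|^2\lesssim|\mathcal J[X_c]| .\tag{4.15}$$

By (4.9), this means $|A_-|>|A_+|$.

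We also need $A_+\neq0$. Take $R/\Lambda$ large and $\delta>0$ small. On the interval $2R\le r\le\delta\Lambda^2$, the bracket in (4.7) has real part at least $\Lambda^2/(2r^2)$, so that $(|y|^2)''\ge\Lambda^2|y|^2/r^2$. The maximum principle yields

$$|y(r)|^2\le\Big(\frac{2R}{r}\Big)^{\ell}|y(2R)|^2+\Big(\frac{r}{\delta\Lambda^2}\Big)^{\ell+1}|y(\delta\Lambda^2)|^2 .$$

Apply this on a unit interval at $r=\Lambda^{3/2}$, where (4.7) bounds $y'$ in terms of $y$. Evaluating the flux there gives

$$|\mathcal J[X_c]|\lesssim\Lambda^{-\Lambda/2}\big(|y(2R)|^2+|y(\delta\Lambda^2)|^2\big).$$

The first term can be absorbed into the left-hand side by (4.15), and the second is bounded by (4.8). With (4.9), we arrive at

$$0<|A_-|^2-|A_+|^2\lesssim\Lambda^{-\Lambda/2}\big(|A_+|^2+|A_-|^2\big).\tag{4.16}$$

Thus $0<|A_+|<|A_-|$ for all $\ell\ge\ell_0$.

### 4.6 Growing modes

The last step is a matching argument of the kind used in quantum-defect theory [12]. Fix $\ell\ge\ell_0$. For a large integer $n$ and $z$ in a compact set, define $\omega$ by $Z/\kappa=n+z$. Since $\omega_+-\omega_-=1$, this gives

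$$\omega=\omega_-+\frac{Z_-^2}{(n+z)^2}+O(n^{-4}),\qquad \operatorname{Re}\kappa>0 .\tag{4.17}$$

Appendix B shows that (4.7) then has a solution $y_n(r;z)$ which is holomorphic in $z$ and decays exponentially as $r\to+\infty$. Moreover,

$$y_n\;\to\;e^{-i\pi(z-1/4)}\,y_++e^{i\pi(z-1/4)}\,y_-\qquad(n\to\infty),\tag{4.18}$$

together with its derivative, locally uniformly in $r$ and $z$.

Form the Wronskian of $y_n$ with the function $y$ belonging to (4.13) at the frequency (4.17). It is holomorphic in $z$ and converges locally uniformly to a nonzero multiple of

$$A_-\,e^{-i\pi(z-1/4)}-A_+\,e^{i\pi(z-1/4)} .$$

This limit has a simple zero $z_\ell$, with

$$e^{2\pi i(z_\ell-1/4)}=\frac{A_-}{A_+},\qquad \operatorname{Im}z_\ell=-\frac1{2\pi}\log\left|\frac{A_-}{A_+}\right|<0 .$$

By Hurwitz's theorem, the Wronskian vanishes at some $z=z_\ell+o(1)$ for every large $n$. Equation (4.17) now gives (4.3), and

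$$\operatorname{Im}\omega_{n\ell}=\frac{Z_-^2}{\pi n^3}\,\log\left|\frac{A_-}{A_+}\right|\;\big[1+o(1)\big]>0 .\tag{4.19}$$

At this frequency, $y$ is a multiple of $y_n$. Since $|g|$ grows at most like a power of $r$, the part $X_c$ decays exponentially. The part $X_o$ decays exponentially by property 1 of $\mathcal O$. Finally, $X\in\mathcal H$, so the field is smooth on the future horizon and $X=O(e^{x\operatorname{Im}\omega})$ as $x\to-\infty$. All terms of the energy integral therefore converge. This proves the theorem. ∎

## 5. Conclusion

Stable bounded orbits of MCS light exist in a Schwarzschild background, although the rays are in general not geodesics. They occur for both polarizations for every spherically symmetric admissible $\zeta$. They also occur in the example for which the Erratum of Ref. [3] asserted instability.

For the exact field equations, binding of the negative-energy polarization leads to exponential growth. This requires no rotation of the black hole and no condition on the size of $GMm$, and $\zeta$ is a unit spacelike vector at every point. A spacelike Chern–Simons vector is therefore not sufficient for stability in curved spacetime.

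The theorem concerns linear fields on a fixed background, and the proof gives no numerical value for $\ell_0$. By (4.16) and (4.19), the modes constructed here grow very slowly, so we draw no observational conclusion. The condition $a\neq0$ was derived without spherical symmetry. Whether every nonspherical admissible $\zeta$ is also unstable remains open.

## Appendix A. Lower bound on the outgoing wave

We prove (4.14), with $\omega=\omega_-$ throughout. If the outgoing wave were negligible, the solution would be trapped on a segment of the imaginary $r$ axis. An exactly computable integral, proportional to $\mu$, rules this out.

Put $r=-i\Lambda\rho$ and $h=1/\Lambda$. Let $\mathcal K(\rho,f)$ be the matrix $K/f$ with $V=-f/\rho^2$ and $\beta=\sqrt{a^2+f}$, where $f$ is treated as an independent parameter. It is real for real $f$ near 1. On the imaginary axis, $f=1-2i\mu h/\rho$, so that (4.4) becomes

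$$h\frac{dX}{d\rho}=\Big[\mathcal K-\frac{2i\mu h}{\rho}\,\partial_f\mathcal K+O(h^2)\Big]_{f=1}X .\tag{A.1}$$

### A.1 Eigenvalues

The eigenvalues of $\mathcal K(\rho,1)$ are the four roots of $(\lambda^0_+-w)(\lambda^0_--w)=0$, where $w=\rho^{-2}$.

The function $\lambda^0_+$ has positive second derivative, so it has a single nondegenerate minimum $w_2$. The function

$$(\lambda^0_-)''=2-\tfrac14b^2\big[\tfrac14+(bk+a\omega_-)^2\big]^{-3/2}$$

has exactly two zeros, both simple. By Rolle's theorem, $\lambda^0_-$ has exactly three critical points, all nondegenerate. They are a minimum at $k_c$, a maximum of height $w_1>0$ in $(k_c,k_{\rm in})$, and a minimum in $(k_{\rm in},k_{\rm out})$. We must have $w_1<w_2$, since the quartic would otherwise have six roots at $w=w_1$.

For every $w>0$, there are thus two simple *outer* roots, one below $k_c$ and one above $k_{\rm out}$. The two *inner* roots are complex conjugate for $w_1<w<w_2$. Otherwise they are real and lie between the outer roots.

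The four roots sum to zero. Write the inner ones as $k_0\pm\sqrt Q$ and the outer ones as $-k_0\pm D$. Then $Q(\rho)$ is negative on a single interval $(\rho_-,\rho_+)$, has simple zeros at its ends, and is positive outside. The linear coefficient of the quartic gives

$$2k_0\,(D^2-Q)=-a\sigma^2 .$$

Since $D^2>Q$, we have $k_0<0$.

Moreover, $k_0$ always lies strictly between the outer roots. This is clear for $Q\ge0$. For $Q<0$, the bound $D>(a+\sigma)/2$ gives $D^3>(a\sigma)^{3/2}>a\sigma^2$, and hence $2|k_0|<D$.

### A.2 Localization

Suppose that (4.14) fails. Along some sequence $\ell\to\infty$, the ratio $|X_o(2R)|/|X(2R)|$ is then eventually smaller than every $e^{-C\Lambda}$. On any fixed compact interval of $\rho>0$, the solutions $X$ and $X_c$ agree up to a relative error that tends to zero.

Choose $I=[\rho_1,\rho_2+1]$ with $2\rho_1<\rho_-$ and $\rho_2>\rho_+$, and put

$$\widetilde X=X\,\exp\Big(-\Lambda\int^\rho k_0\,d\rho\Big).$$

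By (4.12) and $k_0<0$, the value $\widetilde X(\rho_1)$ is exponentially small relative to $\widetilde X(2\rho_1)$.

At the other end, the growth rate of $X_c$ in the variable $\Lambda\rho$ tends to $k_c=-a/2$ as $\rho\to\infty$, whereas $k_0\to-\sigma/2>-a/2$. For a large constant $\rho_2$, the value $\widetilde X(\rho_2+1)$ is therefore exponentially small relative to $\widetilde X(\rho_2)$.

Normalize $\widetilde X$ in $L^2(I)$. Equation (A.1) gives $\max_I|\widetilde X|\le Ch^{-1/2}$, so both boundary values are exponentially small.

### A.3 Limit of large $\ell$

Choose smooth real coordinates on $I$ that are adapted to $\mathcal K(\rho,1)$. Take one coordinate along each outer eigenvector. On the inner block, take $\eta_1=\chi(\widetilde X)$ and $\eta_2=\chi\big((\mathcal K-k_0)\widetilde X\big)$.

Each outer coordinate $\xi$ obeys $h\xi'=(-2k_0\pm D)\,\xi+O(h)$ in $L^2$, with a coefficient of fixed sign. Multiplying by $\bar\xi$ and integrating the real part gives $\|\xi\|=O(h)$. Consequently, in $L^2$,

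$$h\eta'=\left[\begin{pmatrix}0&1\\Q&0\end{pmatrix}+h\,(B+iS)\right]\eta+O(h^2).\tag{A.2}$$

Here $B$ and $S$ are smooth and real. The matrix $B$ comes from differentiating the basis, and $S$ is the inner block of $-2\mu\rho^{-1}\partial_f\mathcal K$. We make both traceless by multiplying $\eta$ by a fixed nonvanishing function. First-order perturbation of the inner eigenvalues shows that

$$G\equiv S_{21}+QS_{12}=-2\mu\rho^{-1}\,\partial_fQ ,\tag{A.3}$$

where $Q(\rho,f)$ is one quarter of the squared difference of the inner eigenvalues of $\mathcal K(\rho,f)$.

We now pass to weak limits along a subsequence, as in the method of semiclassical defect measures [13]. Let

$$|\eta_1|^2d\rho\to\mathfrak n,\qquad \operatorname{Im}(\bar\eta_1\eta_2)\,d\rho\to\mathfrak j .$$

Up to $O(h)$ in $L^1$, Eq. (A.2) gives

$$h\,(|\eta_1|^2)'=2\operatorname{Re}\bar\eta_1\eta_2,\qquad h\,(\operatorname{Re}\bar\eta_1\eta_2)'=|\eta_2|^2+Q|\eta_1|^2 .$$

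Since the boundary terms are negligible, it follows that $\operatorname{Re}(\bar\eta_1\eta_2)\,d\rho\to0$ and $|\eta_2|^2d\rho\to-Q\mathfrak n$ on the closed interval $I$. By positivity, $\mathfrak n$ and $\mathfrak j$ are supported in $[\rho_-,\rho_+]$. By the normalization, $\mathfrak n\ne0$.

Next, differentiate $\operatorname{Im}\bar\eta_1\eta_2$ and $|\eta_2|^2-Q|\eta_1|^2$ using (A.2). The terms of order $1/h$ cancel. Terms proportional to $\operatorname{Re}\bar\eta_1\eta_2$ or to $|\eta_2|^2+Q|\eta_1|^2$ vanish in the limit. What remains is

$$\mathfrak j'=G\,\mathfrak n,\qquad (2Q\mathfrak n)'=Q'\mathfrak n-2G\,\mathfrak j .\tag{A.4}$$

Thus $\mathfrak j$ and $Q\mathfrak n$ are functions of bounded variation. The function $Q\mathfrak n$ tends to zero at $\rho_\pm$, because otherwise the simple zeros of $Q$ would give $\mathfrak n$ infinite mass. The second equation then excludes point masses of $\mathfrak n$ at $\rho_\pm$. The first equation gives $\mathfrak j(\rho_\pm)=0$.

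Inside the interval, put $q=\sqrt{-Q}$. Equations (A.4) become $(q\mathfrak n)'=(G/q)\,\mathfrak j$ and $\mathfrak j'=(G/q)\,q\mathfrak n$. With $\mathfrak j(\rho_-)=0$, their solution is

$$q\mathfrak n=c_0\cosh\Theta,\qquad \mathfrak j=c_0\sinh\Theta,\qquad \Theta(\rho)=\int_{\rho_-}^{\rho}\frac Gq\,d\rho ,$$

where $c_0\ne0$. The condition $\mathfrak j(\rho_+)=0$ and Eq. (A.3) therefore require

$$0=\Theta(\rho_+)=4\mu\,\frac{d}{df}\int_{\rho_-}^{\rho_+}\sqrt{-Q}\;\frac{d\rho}{\rho}\;\bigg|_{f=1}.\tag{A.5}$$

The endpoints depend on $f$, but they contribute nothing because the integrand vanishes there.

### A.4 Evaluation of the integral

For real $f$ near 1, the curve $\det P=0$ with $V=-fw$ has the rational parametrization

$$\beta k+a\omega_-=\tfrac f4\big(\tau-\tau^{-1}\big),\qquad fw=k^2-\omega_-^2+\tfrac f2+\tfrac f4\big(\tau+\tau^{-1}\big).$$

Positive $\tau$ corresponds to $\lambda_+$ and negative $\tau$ to $\lambda_-$. On each half-axis, $k$ increases with $\tau$.

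As $\rho$ runs through $[\rho_-,\rho_+]$, the two inner roots trace a simple closed curve $\Gamma$ in the $\tau$ plane. It meets the real axis only at the minimum of $\lambda_+$ and at the local maximum of $\lambda_-$. Since the eigenvalues of $\mathcal K$ are $k/f$,

$$\oint_\Gamma k\,\frac{dw}{w}=\pm4if\int_{\rho_-}^{\rho_+}\sqrt{-Q}\;\frac{d\rho}{\rho}.$$

The poles outside $\Gamma$ are $\tau=\infty$ and the two zeros of $w$ near $k_c$. These zeros are the roots of the first bracket in (3.4), so their residues sum to $-a$. At $\tau=\infty$, we have $fw=k^2+\beta k+O(1)$, which gives the residue $\beta$. Hence

$$\int_{\rho_-}^{\rho_+}\sqrt{-Q}\;\frac{d\rho}{\rho}=\frac{\pi(\beta-a)}{2f}=\frac{\pi}{2(\beta+a)},\qquad \Theta(\rho_+)=-\frac{\pi\mu}{b\,(a+b)^2}\neq0 .$$

This contradicts (A.5) and proves (4.14).

## Appendix B. Decaying solutions near threshold

We derive (4.18) at fixed $\ell$ by Langer's transformation [14]. Put $\nu=n+z$ and $r=2\nu^2s/Z$, with $s>0$. This ray has $\arg r=O(1/n)$, so (4.7) applies on it for $|r|\ge2R$ and reads

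$$\frac{d^2y}{ds^2}=\big[4\nu^2(1-1/s)+O(s^{-2})\big]\,y .$$

Define the increasing function $\tau(s)$ by $\tau\,(d\tau/ds)^2=1-1/s$ and $\tau(1)=0$. It is bounded below. With $\hat y=(d\tau/ds)^{1/2}y$ and $\alpha=(2\nu)^{2/3}$, the equation becomes

$$d^2\hat y/d\tau^2=(\alpha^3\tau+\Delta)\,\hat y .$$

The Schwarzian derivative of $\tau(s)$ is $O(s^{-2})$, so that

$$\int_{\tau(s)}^\infty|\Delta|\,|\tau|^{-1/2}d\tau\le C\int_s^\infty\frac{ds}{s^2\,|1-1/s|^{1/2}}=O(s^{-1/2}).$$

The decaying solution satisfies

$$\hat y(\tau)=\operatorname{Ai}(\alpha\tau)+\frac\pi\alpha\int_\tau^\infty\big[\operatorname{Ai}(\alpha\tau)\operatorname{Bi}(\alpha\tau')-\operatorname{Bi}(\alpha\tau)\operatorname{Ai}(\alpha\tau')\big]\Delta(\tau')\,\hat y(\tau')\,d\tau' .$$

Because $\operatorname{Im}\nu$ is bounded and $\tau$ is bounded below, the standard Airy asymptotics give $|\operatorname{Ai}(\alpha\tau)|\le C\mathcal E_-$ and $|\operatorname{Bi}(\alpha\tau)|\le C\mathcal E_+$, where

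$$\mathcal E_\pm=(1+|\alpha\tau|)^{-1/4}\exp\Big(\pm\tfrac43\operatorname{Re}\nu\;\max(\tau,0)^{3/2}\Big).$$

Iteration therefore converges to a solution that is holomorphic in $z$ and obeys

$$|\hat y-\operatorname{Ai}(\alpha\tau)|\le C\mathcal E_-\Big[\exp\Big(\frac{C}{|\nu|\sqrt s}\Big)-1\Big]=\mathcal E_-\;O\big(|r|^{-1/2}\big).$$

Along the ray, this solution decays at the rate $|\kappa|\cos(\arg\nu)$ in $|r|$. Continuing it through an angle $O(1/n)$ changes the rate by at most $O(|\kappa|/n)$. So it also decays exponentially on the real axis.

Finally, keep $|r|$ fixed and let $n\to\infty$. The phase of the Airy function is

$$2\nu\int_s^1\sqrt{1/s-1}\;ds=\pi\nu-\sqrt{8Z_-r}+o(1).$$

After multiplication by a nonzero factor that is holomorphic in $z$, the solution is therefore

$$y_n=2r^{1/4}\Big[\cos\big(\sqrt{8Z_-r}-\pi(z-\tfrac14)\big)+O\big(|r|^{-1/2}\big)+o(1)\Big].$$

These functions are locally bounded, and by (4.7) so are their derivatives. Every subsequential limit solves (4.7) at $\omega_-$ and has the displayed behavior at large $r$. By (4.8), this behavior determines the limit uniquely as the right-hand side of (4.18). The same argument applies along any convergent sequence of values of $z$, which gives local uniformity in $z$.
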